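# INFINITELY MANY COEXISTING PERIODIC AND CHAOTIC ATTRACTORS IN A SECOND ORDER DPCM SYSTEM WITH A PIECE-WISE LINEAR QUANTIZER

Claude

*Autonomous unpublished manuscript*

**Abstract: This paper deals with multistability in the second order DPCM (Differential Pulse Code Modulation) encoder with a piece-wise linear quantizer and a constant input. Up to four coexisting attractors had been observed in this noninvertible map. We prove that there are open regions of the predictor parameter plane in which, for a residual set of predictors, infinitely many stable cycles coexist with infinitely many chaotic attractors. One region is obtained for the companding gain p = 5 and lies inside the stability triangle. Another is obtained for p = 1.2. The same result is proved for the two-dimensional border-collision normal form. For that family, the known results gave infinitely many stable cycles in codimension three, or any finite number of chaotic attractors. The proof starts from an explicit connection between a repelling focus and a period-3 saddle, and is entirely analytical.**

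## 1. INTRODUCTION

A DPCM encoder predicts each sample of a signal from the previously reconstructed samples and transmits the quantized prediction error. The quantizer lies inside the feedback loop, so the encoder is a nonlinear dynamical system. The predictor is usually chosen in the stability triangle of the linear theory. In [Taralova & Fournier-Prunaret, 2009] the order 2 encoder with a saturating quantizer was modelled by a continuous piece-wise linear (PWL) map of the plane. Simulations showed chaotic behaviour, fractal basin boundaries and up to four coexisting attractors.

Higher multistability is known for the border-collision normal form, which describes continuous PWL maps with two pieces.

- Infinitely many stable cycles can coexist [Do & Lai, 2008], [Simpson, 2014]. The scenario, analysed in [Simpson, 2014] and [Simpson & Tuffley, 2017], has codimension three.
- Any finite number N of chaotic attractors can coexist [Pumariño & al., 2018], and this happens on an open parameter set depending on N [Simpson, 2022].
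- An explicit heterodimensional cycle between a period-3 saddle and a repelling fixed point is given in [Glendinning & Simpson, 2022]. Persistent connections of this kind are conjectured there on numerical grounds. See also [Glendinning, 2023].

For smooth maps, infinitely many sinks coexist on residual subsets of open sets [Newhouse, 1974, 1979]. Infinitely many strange attractors coexist on locally dense sets [Colli, 1998]. The smooth theory relies on quadratic tangencies or on a free choice of perturbations, and a given PWL family offers neither.

Our first aim is to prove the Newhouse phenomenon for the DPCM map, using only the two predictor coefficients. Our second aim is to obtain infinitely many chaotic attractors on the same parameter set. To our knowledge, neither result was known for a family of continuous PWL planar maps with finitely many pieces.

Several ideas come from the smooth theory:

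- the Baire argument is Newhouse's;
- the covering mechanism of section 4.4 is a blender [Bonatti & Díaz, 1996];
- blenders were obtained from heterodimensional cycles in [Bonatti & Díaz, 2008] and, under arithmetic conditions on the multipliers, in [Li & Turaev, 2024];
- complex multipliers are used to create sinks in [Bonatti & Díaz, 1999];
- cycles between a saddle and a source of a noninvertible surface map are used in [Berger, 2016] and [Berger & al., 2021].

Our proof of chaos, by a trapping region and an expanding cone, follows the method of [Misiurewicz, 1980] and [Glendinning & Simpson, 2021].

Section 2 fixes the terminology. Section 3 states the results and reduces the encoder to a two-piece map. Section 4 studies the connections of this map in the parameter plane. Section 5 constructs the attractors and completes the proofs. Section 6 gives concluding remarks.

## 2. OVERVIEW OF THE NOTIONS USED

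### 2.1. CYCLES AND CHAOTIC ATTRACTORS

Let $T$ be a continuous PWL map of the plane. A *stable cycle* is a periodic orbit which avoids the lines of nondifferentiability and whose two multipliers have modulus less than one.

A compact set $D$ is a *trapping region* of period $N$ if $T^N(D)\subset\operatorname{int}D$. Its *attractor* is the compact invariant set
$$\mathcal A=\bigcup_{j=0}^{N-1}T^j\Big(\bigcap_{i\ge0}T^{iN}(D)\Big).$$
It attracts all of $D$, and each of its orbits enters $D$. We call it *chaotic* when the following two properties hold.

a) There are $C>0$ and $\chi>1$ such that $\|DT^{iN}(X)\|\ge C\chi^i$ for all $i$ and all $X\in D$ whose orbit avoids the lines of nondifferentiability.

b) There is $\delta_0>0$ such that every nonempty open subset of $D$ has an iterate of diameter at least $\delta_0$.

Thus the largest Lyapunov exponent is positive and the dependence on initial conditions is sensitive throughout $D$. In particular, $D$ contains no point of a stable cycle. As in [Simpson, 2022], attractors are counted through trapping regions, and transitivity is not required.

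### 2.2. NEWHOUSE REGIONS

A subset of an open set $\mathcal N$ is *residual* if it contains a countable intersection of open dense subsets of $\mathcal N$. By Baire's theorem it is dense in $\mathcal N$.

We call a nonempty open parameter set a *Newhouse region* if, on a residual subset, the map has both infinitely many stable cycles and infinitely many pairwise disjoint chaotic attractors.

## 3. SYSTEM MODELLING BY A TWO-PIECE NONINVERTIBLE MAP

### 3.1. THE DPCM MAP AND THE MAIN RESULTS

Let $s$ be the constant input, $p>1$ the companding gain and $(a_1,a_2)$ the predictor. The quantizer is $q(e)=pe$ for $|e|\le1/p$ and $q(e)=\operatorname{sign}e$ otherwise. A predicted value $w$ is reconstructed as $r(w)=w+q(s-w)$. The encoder acts on two consecutive predictions by
$$T(w,w')=\big(w',\;a_1r(w')+a_2r(w)\big).\tag{1}$$
The stability triangle is $a_2>-1$, $|a_1|<1-a_2$. We consider two cases.

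| Case | $p$ | $a_1^*$ | $a_2^*$ | inputs |
|---|---|---|---|---|
| I | 5 | 0.55 | $(\sqrt{37.6256}-2.76)/8\approx0.422$ | $27\le\lvert s\rvert\le34$ |
| II | 1.2 | −2.5 | $(2.75-\sqrt{45.0625})/2\approx-1.981$ | $0.02\le\lvert s\rvert\le0.2$ |

**Theorem 1.** *In both cases, every neighbourhood of $(a_1^*,a_2^*)$ contains a Newhouse region of the map (1). The region and its residual subset are the same for all the listed inputs. In case I the region can be taken inside the stability triangle. The same statement holds in the space $(a_1,a_2,p)$.*

**Theorem 2.** *The border-collision normal form*
$$(x,y)\mapsto\begin{cases}(\tau_Lx+y+1,\;-\delta_Lx),&x\le0,\\(\tau_Rx+y+1,\;-\delta_Rx),&x\ge0,\end{cases}$$
*has a Newhouse region in the space $(\tau_L,\delta_L,\tau_R,\delta_R)$.*

### 3.2. REDUCTION TO TWO DETERMINATIONS

Put $\Psi(w,w')=(r(w),r(w'))$ and $\tilde T(X,Y)=(Y,r(a_1Y+a_2X))$. Then $\Psi\circ T=\tilde T\circ\Psi$.

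**Lemma 1.** *Distinct stable cycles of $\tilde T$ give distinct stable cycles of $T$. Disjoint chaotic attractors of $\tilde T$ give disjoint chaotic attractors of $T$.*

*Proof.* The map $\Psi$ is onto, proper and Lipschitz, and its affine pieces are invertible. A cycle $(X_n)$ of $\tilde T$ gives the cycle $w_n=a_1X_{n-1}+a_2X_{n-2}$ of $T$, with $r(w_n)=X_n$. By the chain rule the multipliers are the same.

If $D$ is a trapping region for $\tilde T$, then $\Psi^{-1}(D)$ is one for $T$, and $\Psi$ sends its attractor into that of $D$. Property a) follows from the chain rule. Property b) follows because $\Psi$ is Lipschitz and sends nonempty open sets onto sets with nonempty interior. ∎

By symmetry we may take $s>0$. Put $a=a_1+a_2$. We use a fixed point $w^*=a\,r(w^*)$, situated at distance $\Delta$ from the nearest break point $w_b$ of $r$.

- In case I it lies in the linear zone of the quantizer: $s-w^*=(1-a)s/(1+(p-1)a)$ and $\Delta=1/p-|s-w^*|$.
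- In case II it lies in saturation: $w^*=a/(1-a)$ and $\Delta=s-w^*-1/p$.

At $(a_1^*,a_2^*)$ one has $p\Delta\approx1-0.02891\,s$ in case I and $p\Delta\approx1.2(s-0.01577)$ in case II. Hence $0<p\Delta<1/4$ for all the listed inputs, and this remains true for nearby $(a_1,a_2,p)$.

Introduce the variables
$$v=\frac{w-w^*}{w_b-w^*},\qquad z=\frac{r(w)-r(w^*)}{r(w_b)-r(w^*)},$$
and the parameters
$$(\varepsilon,\tau,d)=\Big(\tfrac1{p-1},(p-1)a_1,(p-1)a_2\Big)\ \text{ in case I},\qquad(\varepsilon,\tau,d)=(p-1,-a_1,-a_2)\ \text{ in case II}.$$
The slopes of $r$ are $1$ and $1-p$, and its second break point satisfies $|v-1|=2/(p\Delta)>8$. Therefore, in the strip $|v|<7$, the map $\tilde T$ becomes
$$\Phi(z,z')=\big(z',\ \min(v,\;1+\varepsilon-\varepsilon v)\big),\qquad v=-\tau z'-dz.\tag{2}$$
This map does not depend on $s$. Its two determinations are
$$F(z,z')=(z',-\tau z'-dz)\quad(v\le1),\qquad H(z,z')=(z',1+\varepsilon+\varepsilon\tau z'+\varepsilon dz)\quad(v\ge1).$$
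The line $LC_{-1}$ is $v=1$, and its image, the critical line $LC$, is $z'=1$.

A composition of $F$ and $H$ is *regular* at a point if each factor is applied in its own open half-plane. It then coincides with an iterate of $\Phi$ near that point. From (2) we obtain the following rule.

> An application of $F$ or $H$ is regular if and only if the new value it produces is less than 1.

## 4. BIFURCATIONS

### 4.1. ANALYTICAL STUDY OF A PERIOD-3 SADDLE

Fix $0<\varepsilon<1$. Let $R=(0,0)$ be the fixed point of $F$, and put $G=H\circ H\circ F$ and $g=1+\varepsilon\tau$. Then $G(R)=(1+\varepsilon)(1,g)$ and $\det DG=\varepsilon^2d^3$. Define
$$\Xi=dg-(\tau-d)(\tau g+d)=d^2+d(g+\varepsilon\tau^2)-g\tau^2.\tag{3}$$
For $0<\tau<3$ the equation $\Xi=0$ has one positive root $d(\tau)$. Its graph is an analytic curve $\Sigma$, on which
$$0<\tau-d=\frac{dg}{\tau g+d}<1,\qquad 1<\frac{\tau^2}{d}=1+\frac{\varepsilon\tau^2+d}{g}<1+\tau<4.\tag{4}$$
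So $F$ has complex multipliers $\rho e^{\pm i\theta}$, with $\rho=\sqrt d$ and $\cos\theta=-\tau/(2\sqrt d)$.

The three factors of $DG$, applied to the vector $(1,g)$, produce the successive values
$$u_0=-(\tau g+d),\qquad u_1=\varepsilon(\tau u_0+dg),\qquad u_2=\varepsilon(\tau u_1+du_0),$$
and one finds
$$u_2-gu_1=-\varepsilon\,\Xi.\tag{5}$$
Applied to $(1,-1)$, they produce $\tau-d$, then $\lambda=\varepsilon(\tau^2-\tau d-d)$, then $-\lambda-\varepsilon\Xi$. On $\Sigma$, the vectors $(1,g)$ and $(1,-1)$ are therefore eigenvectors, with multipliers
$$\sigma=-\varepsilon d(\tau g+d)<0,\qquad\lambda=\varepsilon^2d^3/\sigma<0.\tag{6}$$

The fixed point of $G$ is $S=z_S(1,g)$, where $z_S=(1+\varepsilon)/(1-\sigma)$. Thus **$R$ lies on the eigenline of $S$ associated with $\sigma$**. The other eigenline meets $LC$ at the point $E=(z_E,1)$, where $z_E=z_S(1+g)-1$.

Let $Q(z,z')=z'^2+\tau zz'+dz^2$. We shall work at points of $\Sigma$ where
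$$\begin{aligned}&d>1,\qquad|\sigma|>(1+\varepsilon)g,\qquad|\lambda|\sigma^2<1,\\&1+\tau z_E>0,\qquad\max\big(Q(S),Q(E)\big)<d^2(d-\tau^2/4).\end{aligned}\tag{7}$$
At such points $R$ is a repelling focus and $S$ is a saddle of $G$. The two cases of Theorem 1 lie on $\Sigma$ and satisfy (7). The entries below are rounded values of the preceding formulas.

| | Case I | Case II |
|---|---|---|
| $\varepsilon,\ \tau,\ g$ | 1/4, 2.2, 1.55 | 1/5, 2.5, 1.5 |
| $d$ | 1.687 | 1.981 |
| $\sigma$ | −2.150 | −2.271 |
| $\lambda$ | −0.140 | −0.137 |
| $(1+\varepsilon)g$ | 1.9375 | 1.8 |
| $\lvert\lambda\rvert\sigma^2$ | 0.645 | 0.707 |
| $z_S$ | 0.397 | 0.367 |
| $z_E$ | 0.012 | −0.083 |
| $Q(S)$ | 1.181 | 1.074 |
| $Q(E)$ | 1.027 | 0.806 |
| $d^2(d-\tau^2/4)$ | 1.357 | 1.645 |

Let $\nu^*$ be a point of $\Sigma$ satisfying (7). The parameter $\nu$ varies near $\nu^*$. It consists of $(\tau,d)$ and possibly of *auxiliary parameters*, on which $F$, $H$ and $LC_{-1}$ depend smoothly, the map remaining continuous. The number $\varepsilon$ may be one of them.

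The objects $R,S,E,\sigma,\lambda,\rho,\theta$ have smooth continuations. We choose affine coordinates $(x,y)$, depending smoothly on $\nu$, in which
$$S=(0,0),\quad R=(1,\mu),\quad G(x,y)=(\sigma x,\lambda y),\quad F^m(X)=R+\rho^mU(m\theta)(X-R).\tag{8}$$
Here $U(\psi)=I\cos\psi+J\sin\psi$, where $J=J(\nu)$ is a real matrix with $J^2=-I$. In particular $\det U=1$ and $J_{12}\neq0$. The point $E=(0,y_E)$ is the intersection of the $y$-axis with $LC$, and $\mu(\nu^*)=0$.

### 4.2. ADMISSIBILITY OF THE CONNECTIONS

Distances are measured in the maximum norm of the coordinates $(x,y)$.

**Lemma 2.** *There are $\eta\in(0,1)$, an integer $n_1$ and a neighbourhood of $\nu^*$ in which, with $W=[-\eta,1+\eta]\times[-\eta,\eta]$:*

*(i) $F$ is regular at $F^{-j}(X)$ for all $X\in W$ and $j\ge1$;*

*(ii) $F$ is regular at $F^{-j}(E)$ for all $j\ge2$, and $F^{-1}(E)\in LC_{-1}$;*

*(iii) $G^n$ is regular at $X$ if $G^n(X)\in W$ and either $X\in W$, or $X$ is within $\eta$ of $E$ and $n\ge n_1$.*

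*For $\nu^*$ close to case I or II, all these applications of $F$ and $H$ take place in the strip $|v|<7$.*

*Proof.* We first work at $\nu^*$. By (7),
$$0<z_S<gz_S<gz_S(1-1/\sigma)=(1+\varepsilon)g/|\sigma|<1.\tag{9}$$

*Backward iterates of $F$.* Let $Z=(z,z')$ be $E$ or a point of the segment $[R,S]$. Reading backwards, the values produced by $F$ on the way to $Z$ are $z'$, $z$, $-(z'+\tau z)/d$, and then the first coordinates of $F^{-j}(Z)$ for $j\ge2$.

By (7) and (9), the first three values are less than 1, except that $z'=1$ at $E$. Next, $Q\circ F=dQ$ and $Q(z,z')\ge(d-\tau^2/4)z^2$. The square of each remaining value is therefore at most $Q(Z)/(d^2(d-\tau^2/4))<1$.

Since $F^{-j}(W\cup\{E\})$ converges to $R$ uniformly in $\nu$, only finitely many strict inequalities have to be preserved. This proves (i) and (ii) for small $\eta$ and for $\nu$ near $\nu^*$.

*The unstable segment.* Let $I_u=[\sigma^{-1},\sigma^{-2}]\times\{0\}$. Its point of abscissa $x$ is $(1-x)z_S(1,g)$ in the variables $(z,z')$. There $G$ produces the values
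$$-(\tau g+d)z_S(1-x),\qquad z_S(1-\sigma x),\qquad gz_S(1-\sigma x).$$
The first is negative. As $\sigma^{-1}\le\sigma x\le1$, the other two lie in $[0,1)$ by (9).

*The stable segment.* Let $I_s=\{0\}\times[-|y_E|,|y_E|]$. Its points are $S+u(1,-1)$ with $|u|\le1-gz_S$. There $G$ produces the values
$$-(\tau g+d)z_S+(\tau-d)u,\qquad z_S+\lambda u,\qquad gz_S-\lambda u.$$
They are less than 1, by (4) and $|\lambda|<1$.

So $G$ is regular within distance $\eta$ of $I_u\cup I_s$, for small $\eta$ and for $\nu$ near $\nu^*$. If $G^n(X)\in W$ and $j<n$, the abscissa of $G^j(X)$ belongs to $\sigma^{j-n}[-\eta,1+\eta]$. When $X\in W$, the point $G^j(X)$ is thus within $\eta$ of $I_u$. When $X$ is within $\eta$ of $E$ and $n$ is large, it is within $\eta$ of $I_s$ for $j\le n/2$, and within $\eta$ of $I_u$ for $j>n/2$. This proves (iii).

Finally, with the values in the table, all the values produced above by $F$ lie in $[-6,1]$, and those produced by $H$ lie in $[0,1)$. For $F$ the value produced is $v$. For $H$ it is $1-\varepsilon(v-1)$, with $\varepsilon\ge1/5$. Hence $|v|\le6$ on the limiting sets, and $|v|<7$ near them. ∎

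In particular, $S$ belongs to a true period-3 cycle of $\Phi$. On $\Sigma$, the unstable manifold of this cycle contains $R$, and the unstable set of $R$ contains $S$.

### 4.3. CHOICE OF THE BASE POINT

**Lemma 3.** *Among the points of $\Sigma$ satisfying (7), all but countably many have the following properties: $(\mu,\theta)$ are local coordinates of the $(\tau,d)$ plane, and the numbers $1$, $\theta/2\pi$, $\ln\rho/\ln|\lambda|$ are rationally independent.*

*Proof.* Let $V=G(R)-R$. By (8),
$$\det(V,DG\,V)=(\sigma-1)(\lambda-1)(\lambda-\sigma)\mu.$$
By (5), this determinant is also a nonvanishing multiple of $\Xi$. Since $\partial\Xi/\partial d>0$, the differential of $\mu$ does not vanish on $\Sigma$, and $\Sigma$ is locally the curve $\mu=0$.

The functions $\theta$, $\ln\rho$ and $\ln|\lambda|$ are analytic along $\Sigma$ for $0<\tau<3$. As $\tau\to0$, formulas (4) and (6) give
$$0<\theta-\tfrac{2\pi}3=O(\tau),\qquad\ln\rho=\ln\tau+O(\tau),\qquad\ln|\lambda|=3\ln\tau+\ln\varepsilon+O(\tau).$$
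Thus $\theta$ is not constant, and its critical points on $\Sigma$ are isolated.

Suppose that $(k_0+k_1\theta)\ln|\lambda|+k_2\ln\rho$ vanishes identically, for some real constants. Put $k=k_0+2\pi k_1/3$. Then
$$(3k+k_2)\ln\tau+k\ln\varepsilon\to0\qquad(\tau\to0).$$
As $\varepsilon\neq1$, this gives $k=k_2=0$. It then gives $k_1=0$, and so $k_0=0$. Each nontrivial rational relation therefore holds only at isolated points. ∎

From now on, $\nu^*$ satisfies (7) and the conclusions of Lemma 3. We use $\mu$, $\theta$ and the auxiliary parameters as coordinates near $\nu^*$.

### 4.4. DENSITY OF THE SADDLE-TO-FOCUS CONNECTIONS

The connection from $S$ to $R$ is broken when $\mu\ne0$. We show that longer connections occur densely.

Put $\delta=\eta/3$ and
$$\ell(h,\kappa)=\{(x,h+\kappa x):-\eta\le x\le1+\eta\}.$$
This segment lies in $W$ when $|h|,|\kappa|\le\delta$. The segment $\ell(0,0)$ is part of the unstable manifold of $S$.

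**Lemma 4.** *There is a neighbourhood $\mathcal N$ of $\nu^*$ in which the parameters $\nu_0$ with the following property are dense. Some composition $P$ of $F$ and $G$ is regular at a point $X_0$ of the $x$-axis interior to $W$, and $P(X_0)=R$. Moreover, for $\nu$ near $\nu_0$, the image of the $x$-axis by $P$ is a nonvertical line through $(1,\mu+e(\nu))$, with $e(\nu_0)=0$ and $\partial e/\partial\mu\neq0$.*

*Proof.* **Step 1: action on segments.** Let $n$ be even. By Lemma 2(iii), $G^n$ maps a piece of $\ell(h,\kappa)$ regularly onto $\ell(\lambda^nh,\kappa_1)$, where $\kappa_1=(\lambda/\sigma)^n\kappa$. This segment passes above $R$ at the signed height
$$e=\lambda^nh+\kappa_1-\mu.$$
Put $(U_1,U_2)=U(m\theta)(1,\kappa_1)$ and suppose $U_1\ne0$. Since $\det U=1$, the image of the supporting line by $F^m$ passes above $R$ at the signed height $\rho^me/U_1$. It is therefore the line $y=h'+\kappa'x$, with
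$$\kappa'=\frac{U_2}{U_1},\qquad h'=\mu-\kappa'+\frac{\rho^m\big(\lambda^nh+(\lambda/\sigma)^n\kappa-\mu\big)}{U_1}.\tag{10}$$

Suppose that $|h'|,|\kappa'|\le\delta$, and that $m$ is so large that $F^{-m}(W)$ is within $\eta$ of $R$. Then $F^{-m}(\ell(h',\kappa'))$ lies on $\ell(\lambda^nh,\kappa_1)$. By Lemma 2(i), $F^mG^n$ maps a piece of $\ell(h,\kappa)$ regularly onto $\ell(h',\kappa')$.

**Step 2: two branches.** At $\nu^*$, the vector $U(\psi)(1,0)$ takes every direction as $\psi$ varies. Choose $\psi_\pm$ and $l_\pm>0$ with
$$U(\psi_\pm)(1,0)=l_\pm\,(1,\pm3\delta/4).$$
By Lemma 3 and Kronecker's theorem, for each sign there is a sequence of pairs $(m,n)$ tending to infinity, with $n$ even, along which
$$m\theta\to\psi_\pm\pmod{2\pi},\qquad\rho^m\lambda^n\to\tfrac32l_\pm.$$
Along this sequence, at $\nu=\nu^*$, the map (10) converges in the $C^1$ sense on the square $|h|,|\kappa|\le\delta$ to
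$$h'=\tfrac32h\mp\tfrac34\delta,\qquad\kappa'=\pm\tfrac34\delta.\tag{11}$$
For the sign $+$, this limit sends the part $h\ge-\delta/10$ of the square into the open square. For the sign $-$, it does so with the part $h\le\delta/10$.

Now differentiate (10) with respect to $\mu$, keeping $\theta$ fixed. At $\nu^*$ we have $\mu=0$, the product $\rho^m\lambda^n$ is bounded, and $n=O(m)$. Hence
$$\partial_\mu\kappa'=O(1),\qquad\partial_\mu h'=-\rho^m/U_1+O(m)\to-\infty.$$

We can therefore fix one large pair $(m,n)$ for each sign, and then a neighbourhood $\mathcal N$ of $\nu^*$, such that the two inclusions above persist and, on the square,
$$\partial_hh'>1.4,\qquad|\partial_\kappa h'|<0.1,\qquad|\partial_\kappa\kappa'|<0.1,\qquad-\partial_\mu h'>1+|\partial_\mu\kappa'|.\tag{12}$$
Note also that $\kappa'$ does not depend on $h$.

**Step 3: a test function.** For an even integer $n_0$, put
$$f(h,\kappa,\nu)=h+\sigma^{-n_0}\kappa-\lambda^{-n_0}\mu.$$
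Then $\lambda^{n_0}f$ is the signed height above $R$ of the image of $\ell(h,\kappa)$ by $G^{n_0}$. At $\nu^*$ we have $\partial_\mu f=\kappa\,\partial_\mu(\sigma^{-n_0})-\lambda^{-n_0}$. Taking $n_0$ large and then reducing $\mathcal N$, we obtain on the square
$$|f-h|<\delta/10,\qquad\partial_\mu f<0.\tag{13}$$

**Step 4: density.** Let $\mathcal I\subset\mathcal N$ be any nondegenerate segment along which only $\mu$ varies. Start from $(h_0,\kappa_0)=(0,0)$, and suppose that $(h_j,\kappa_j)$ has been defined on $\mathcal I$, with values in the square.

If $f(h_j,\kappa_j,\nu)$ vanishes somewhere on $\mathcal I$, we stop. Otherwise it has a constant sign, and we apply the branch of that sign on the whole of $\mathcal I$. By (13), the new pair $(h_{j+1},\kappa_{j+1})$ is again in the square.

Let a dot denote the total derivative along $\mathcal I$ with respect to $\mu$. If $-\dot h_j\ge|\dot\kappa_j|$, then (12) gives
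$$-\dot h_{j+1}\ge-\dot h_j+1+|\partial_\mu\kappa'|\ge|\dot\kappa_{j+1}|.$$
By induction, $-\dot h_j\ge|\dot\kappa_j|$ and $-\dot h_j\ge j$ on $\mathcal I$. Since $|h_j|\le\delta$, the process must stop.

At the last step, $f$ vanishes at some $\nu_0\in\mathcal I$, and
$$\dot f=\dot h_j+\sigma^{-n_0}\dot\kappa_j+\partial_\mu f<0.$$
Let $P$ be the composition of the branches used, followed by $G^{n_0}$, and let $e=\lambda^{n_0}f$. The point $X_0=P^{-1}(R)$ is interior to $W$, because $P$ begins with a positive even power of $G$. ∎

### 4.5. HOMOCLINIC SEGMENTS

The rotation around the focus is now used to lay the unstable line of $S$ along its stable line.

Fix $\nu_0$ and $P$ as in Lemma 4. Freeze the auxiliary parameters and use $(e,\theta)$ as coordinates near $\nu_0$. Let $\kappa(\nu)$ be the slope of the image of the $x$-axis by $P$.

The image of the $x$-axis by $F^mP$ has direction $U(m\theta)(1,\kappa)$ and passes through $R+\rho^mU(m\theta)(0,e)$. It is the $y$-axis exactly when
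$$f_1:=\cos m\theta+(J_{11}+\kappa J_{12})\sin m\theta=0,\qquad f_2:=1+\rho^me\,J_{12}\sin m\theta=0.\tag{14}$$

**Lemma 5.** *For large $m$, the system (14) has a solution $\nu_m$ at which the Jacobian of $(f_1,f_2)$ is nonzero, and $\nu_m\to\nu_0$.*

*Proof.* Define $\psi_0(\nu)\in(0,\pi)$ by $\cot\psi_0=-(J_{11}+\kappa J_{12})$. Let $j$ be the integer nearest to $m\theta(\nu_0)/\pi$. It suffices to solve
$$\theta=\frac{\psi_0+j\pi}{m},\qquad e=-\frac{(-1)^j\rho^{-m}}{J_{12}\sin\psi_0}.$$
On a fixed neighbourhood of $\nu_0$, the right-hand sides converge in the $C^1$ sense to the constants $\theta(\nu_0)$ and $0$. The contraction principle gives solutions $\nu_m\to\nu_0$.

At $\nu_m$, we have
$$\partial_\theta f_1=-\frac{(-1)^jm}{\sin\psi_0}+O(1),\qquad\partial_ef_2=(-1)^j\rho^mJ_{12}\sin\psi_0+O(m),$$
while $\partial_ef_1=O(1)$ and $\partial_\theta f_2=O(m)$. The Jacobian with respect to $(\theta,e)$ is $-m\rho^mJ_{12}(1+o(1))$, which is nonzero. ∎

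## 5. STUDIES IN THE PHASE PLANE. ATTRACTORS.

We compute a return map near the homoclinic segment, at the place where the segment touches the critical line. This map is then shown to have a stable cycle or a chaotic attractor, according to the parameters.

### 5.1. THE RETURN MAP

At $\nu_m$, the point $X_m=(F^mP)^{-1}(E)$ lies on the $x$-axis. Since $F^{-m}(E)\to R$, we have $X_m\to X_0$. Fix $m$ so large that $X_m$ is interior to $W$ and $P$ is regular at $X_m$. Let $k$ be the total number of factors $F$ and $H$ in $F^mP$.

By Lemma 2(ii), only the last of these $k$ factors is applied on $LC_{-1}$. Thus, near $X_m$ and for $\nu$ near $\nu_m$, the map $\Phi^k$ has exactly two determinations, $F^mP$ and $HF^{m-1}P$. They are separated by the line $(F^mP)^{-1}(LC)$.

This line is transverse to the $x$-axis, because $LC$ is transverse to the $y$-axis. We write it as $\xi=0$, where
$$\xi=\pm(x-x_0-by).$$
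Here $x_0$ and $b$ depend on $\nu$, and the sign is chosen so that $F^mP$ applies for $\xi\le0$. The $(x,y)$ coordinates of the image by $\Phi^k$ are
$$\big(\alpha+A_i\xi+By,\ \ \beta+C_i\xi+B'y\big),\tag{15}$$
with $i=0$ for $\xi\le0$ and $i=1$ for $\xi\ge0$. At $\nu_m$ we have three facts.

- First, $\alpha=A_0=0$, and $(\alpha,A_0)$ are local coordinates in the parameter plane. Indeed, $A_0$ is a nonvanishing multiple of $f_1$, and $\alpha-f_2$ is a smooth multiple of $f_1$, so Lemma 5 applies.
- Second, $B\ne0$, because $F^mP$ is invertible.
- Third, $A_1\neq0$. At $\nu^*$, in the variables $(z,z')$, the linear part of $HF^{-1}$ sends the stable direction $(1,-1)$ to $(1,\varepsilon)$, which is a different direction. We reduce $\mathcal N$ once and for all so that these directions stay distinct.

Consider $\Pi=G^n\Phi^k$, for large $n$ of either parity. Put
$$y_n=\frac{\lambda^n\beta}{1-\lambda^nB'},\qquad B_n=\pm(\sigma^nB-b\lambda^nB')\ne0,\qquad\zeta=B_n(y-y_n).$$
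Substitution in (15) gives
$$\Pi:\quad\xi'=t_i\xi+\zeta+\gamma,\qquad\zeta'=c_i\xi+c_2\zeta,\tag{16}$$
where
$$t_i=\pm(\sigma^nA_i-b\lambda^nC_i),\qquad\gamma=\pm\big(\sigma^n(\alpha+By_n)-x_0-by_n\big),$$
$$c_i=B_n\lambda^nC_i\quad(i=0,1),\qquad c_2=\lambda^nB'.$$

As $n\to\infty$, the map $\nu\mapsto\pm\sigma^{-n}(\gamma,t_0)$ converges to $(\alpha,A_0)$ in the $C^1$ sense near $\nu_m$. For large $n$, the inverse function theorem therefore gives a parameter arc $\Gamma_n$ on which $\gamma=0$ and $t_0$ runs over $[0,2]$. The pair $(\gamma,t_0)$ is a system of local coordinates along this arc, and $\Gamma_n$ shrinks to $\nu_m$.

Since $\sigma<0$ and $A_1\ne0$, we can choose the parity of $n$ so that $t_1<0$. Uniformly on $\Gamma_n$,
$$t_1\to-\infty,\qquad|t_1|\max(|c_0|,|c_1|,|c_2|)=O\big(|\lambda\sigma^2|^n\big)\to0.\tag{17}$$

On $\Gamma_n$, the point $Y_n$ given by $\xi=\zeta=0$ is fixed by $\Pi$. It tends to $X_m$, and $\Phi^k(Y_n)$ tends to $E$. Lemma 2(iii) then shows that $\Pi$ is the true iterate $\Phi^{k+3n}$ near $Y_n$, also for nearby parameters.

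We record two further properties of the orbit of $Y_n$.

- It contains the point $G^{\lfloor n/2\rfloor}\Phi^k(Y_n)$, which tends to $S$.
- It meets $LC_{-1}$, so it is not the cycle of $S$.

### 5.2. STABLE CYCLES AND CHAOTIC ATTRACTORS

**Lemma 6.** *Suppose that $K>8$, $\gamma>0$ and*
$$1+\frac1{8K}<t_0<1+\frac1{4K},\qquad\frac K2<-t_1<K,\qquad|c_0|,|c_1|,|c_2|<\frac1{16K}.$$
*Then the rectangle $D=\{-2K\gamma\le\xi\le2\gamma,\ |\zeta|\le\gamma/4\}$ is a trapping region of (16), and its attractor is chaotic.*

*Proof.* On $D$ we have $t_i\xi\le0$, so $\xi'\le5\gamma/4$. We also have $t_i\xi\ge-2K\gamma-\gamma/2$, so $\xi'\ge-2K\gamma+\gamma/4$. Finally,
$$|\zeta'|\le\frac{2K\gamma+\gamma/4}{16K}<\frac\gamma4.$$
Hence $D$ is a trapping region.

Put $\chi=1+1/(16K)$. Let $(u_1,u_2)$ be a vector of the cone $|u_2|\le|u_1|/(16K)$. Its image by either Jacobian matrix satisfies
$$|u_1'|\ge\chi|u_1|,\qquad|u_2'|\le\frac{\chi|u_1|}{16K}\le\frac{|u_1'|}{16K}.$$
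For $\xi\ge0$ we even have $|u_1'|\ge3|u_1|$. The cone is invariant and expanded, which proves property a).

For property b), take a segment of $D$ with direction in the cone and with $\xi$-width $L<\gamma/(2K)$.

- If it does not cross $\xi=0$, its image is a segment of width at least $\chi L$.
- If it crosses $\xi=0$, keep its longer part. The image of this part satisfies $\xi'\ge-\gamma/2+3\gamma/4>0$. Its second image is therefore a segment of width at least $3L/2$.

Repeating the argument, some iterate contains a segment of width at least $\gamma/(2K)$. Every nonempty open subset of $D$ contains a segment parallel to the $\xi$-axis, so b) holds. ∎

**Lemma 7.** *Let $N\ge1$. Every nonempty open subset of $\mathcal N$ contains a nonempty open set on which $\Phi$ has a stable cycle passing within $1/N$ of $S$. It also contains a nonempty open set on which $\Phi$ has a chaotic attractor which does not contain $S$, and all of whose orbits pass within $1/N$ of $S$.*

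*Proof.* By Lemmas 4 and 5, we can choose $\nu_0$, then $m$, then $n$, so that $\Gamma_n$ lies in the given open set. We also take $n$ so large that the orbit of $Y_n$ passes within $1/(2N)$ of $S$ and the quantities in (17) are as close to their limits as required below.

*Stable cycle.* Start from the point of $\Gamma_n$ where $t_0=0$, and make $\gamma$ slightly negative. The determination $i=0$ of (16) has a fixed point with
$$\xi=\frac{\gamma}{1-c_0/(1-c_2)}<0,\qquad\zeta=\frac{c_0\,\xi}{1-c_2}.$$
This point is admissible and is close to $Y_n$. Its Jacobian matrix has trace $c_2$ and determinant $-c_0$, both small. It therefore belongs to a stable cycle of $\Phi$.

*Chaotic attractor.* As $t_0$ goes from 1 to 2 along $\Gamma_n$, the quantity $|t_1|(t_0-1)$ goes from 0 to a large value. Choose a point where it equals $1/8$, and put $K=3|t_1|/2$. Then $t_0=1+3/(16K)$. By (17), the hypotheses of Lemma 6 on $K$, $t_i$ and $c_i$ hold.

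Now make $\gamma$ slightly positive. The rectangle $D$ lies in an arbitrarily small neighbourhood of $Y_n$. So $\Pi=\Phi^{k+3n}$ on $D$, the rectangle contains no point of the cycle of $S$, and every orbit from $D$ passes within $1/N$ of $S$. Every orbit of the attractor enters $D$, so the attractor does not contain $S$.

In both constructions, the final conditions are strict inequalities between continuous functions of all the parameters, including the auxiliary ones. They therefore hold on open sets. ∎

### 5.3. MULTISTABILITY

For each $N$, let $O_N$ be the interior of the set of $\nu\in\mathcal N$ for which both kinds of attractor described in Lemma 7 exist. Each kind exists on an open dense set, so $O_N$ is open and dense in $\mathcal N$.

Let $\nu\in\bigcap_NO_N$, and suppose that finitely many disjoint attractors of these kinds have been found. They are compact, invariant and do not contain $S$. They therefore stay farther than $1/N$ from $S$, for some $N$. Every orbit of an attractor supplied by $O_N$ comes within $1/N$ of $S$, so this attractor is disjoint from all the previous ones.

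By induction, there are infinitely many attractors of each kind. Thus **$\mathcal N$ is a Newhouse region of $\Phi$**.

*Proof of Theorem 1.* The conditions (7) are open. By Lemma 3, we can take $\nu^*\in\Sigma$ arbitrarily close to case I or II. We take no auxiliary parameter for the statement in the $(a_1,a_2)$ plane, and we take $\varepsilon$ as auxiliary parameter for the statement in the space $(a_1,a_2,p)$.

By Lemma 2, the stable cycles and the forward orbits of the trapping regions stay in the strip $|v|<7$. There $\Phi$ represents $\tilde T$ for all the listed inputs. Lemma 1 transfers the attractors to $T$. Finally, in case I we have $0<a_2^*<1-|a_1^*|$, so a small region lies inside the stability triangle. ∎

*Proof of Theorem 2.* Replace the second argument of the minimum in (2) by $1+\varepsilon-\varepsilon v+\omega z'$. Take $\varepsilon$ and $\omega$ as auxiliary parameters, with $\omega=0$ at $\nu^*$. The traces and determinants of the two determinations are
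$$(-\tau,\ d)\qquad\text{and}\qquad(\varepsilon\tau+\omega,\ -\varepsilon d).$$
These four numbers are local coordinates of the space $(\tau,d,\varepsilon,\omega)$.

We use the standard reduction to normal form [Nusse & Yorke, 1992], [Simpson, 2016]. A continuous two-piece affine planar map whose switching line is not parallel to an eigenvector of its pieces is affinely conjugate to the normal form, with the same traces and determinants and with some constant term. If a fixed point is isolated and lies off the switching line, this constant is nonzero. It can then be normalized to 1, after exchanging the two sides if necessary.

Here $F$ has complex multipliers and $R\notin LC_{-1}$, so the reduction applies throughout a neighbourhood of $\nu^*$. It carries a small neighbourhood $\mathcal N$ to a Newhouse region of the normal form. ∎

## 6. CONCLUSION

The purpose of this work was to determine how far multistability can go in the piece-wise linear DPCM encoder. The results can be compared with earlier ones as follows.

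1) With respect to the previous study of the encoder:

- the number of coexisting attractors can be infinite, where four had been observed;
- the chaotic behaviour of these attractors is proved;
- this occurs for the gains $p=5$ and $p=1.2$ used in that study, and for $p=5$ it occurs inside the stability triangle;
- a single predictor gives infinite coexistence for a whole interval of inputs.

2) With respect to the known results on continuous PWL maps:

- infinitely many stable cycles coexist on a residual subset of an open parameter set, and not only in codimension three;
- infinitely many chaotic attractors coexist with them;
- there is one fixed open set in which, for every $N$, at least $N$ attractors of each kind exist on an open dense subset.

The proof does not estimate the size of the regions, and it does not show that the residual sets have positive Lebesgue measure. The attractors constructed have long periods and small trapping regions, so they may be hard to detect by simulation. The question of positive measure, and the determination of all the gains $p$ for which Newhouse regions exist, remain open.
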